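# A short proof of Ringel's theorems on Gabriel–Roiter inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved two theorems relating Gabriel–Roiter inclusions to Auslander–Reiten theory. We derive both from one short lemma, proved directly from the definition of the Gabriel–Roiter measure. The idea is that injectivity can be tested on the simple first term of a Gabriel–Roiter filtration. The proof also shows that the irreducible monomorphisms in every homogeneous tube are Gabriel–Roiter inclusions. Ringel obtained this for tubes whose boundary module is a brick.

## 1. Introduction

Let $\Lambda$ be an artin algebra. All modules have finite length, and $|V|$ is the length of $V$. The *Gabriel–Roiter measure* is defined by $\mu(0)=0$ and, for $V\ne0$,

$$
\mu(V)=\max_{U\subsetneq V}\mu(U)+
\begin{cases}2^{-|V|}&\text{if $V$ is indecomposable,}\\ 0&\text{otherwise.}\end{cases}
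$$

Thus $U\subseteq V$ implies $\mu(U)\le\mu(V)$, and

$$
\mu(U)+2^{-|V|}\le\mu(V)\qquad\text{if $U\subsetneq V$ and $V$ is indecomposable.}\tag{1}
$$

If equality holds in (1) and $U$ is indecomposable, then $U$ is a *Gabriel–Roiter (GR) submodule* of $V$, and $U\subset V$ is a *GR inclusion*. A *GR filtration* of $Y$ is a chain of GR inclusions $X_1\subset\dots\subset X_t=Y$ with $X_1$ simple. Every non-simple indecomposable module has a GR submodule, so every GR inclusion is the last step of a GR filtration.

A *homogeneous tube* is a component of the Auslander–Reiten quiver of the form $\mathbb ZA_\infty/\tau$. As in [R], its modules are labelled $M[1],M[2],\dots$ from the boundary, so that $M[i]$ has a filtration with $i$ factors isomorphic to $M[1]$. A *brick* is a module whose endomorphism ring is a division ring.

### Known results

The following are the main results of Ringel's paper [R]. We state the first in its precise form [R, 1.1].

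**Theorem A.** *Let $X\subset Y$ be a GR inclusion, and let $(f_i)\colon X\to\bigoplus_i M_i$ be a source map with all $M_i$ indecomposable. Then for some $i$ there is an epimorphism $h\colon M_i\to Y$ such that $hf_i$ is injective. In particular, $f_i$ is an irreducible monomorphism.*

**Theorem B.** *Let $M[m]$, with $m\ge2$, belong to a homogeneous tube.*

- **(a)** *Every GR filtration of $M[m]$ has a term isomorphic to $M[1]$.*
- **(b)** *If $M[1]$ is a brick, then $M[m]$ has a unique GR submodule, namely its unique submodule isomorphic to $M[m-1]$.*

The simplest earlier proofs of the full statements known to me are Ringel's. His proof of Theorem A rests on two prior results. One is Gabriel's main property of the measure ([G]; see [K, §3.4]). The other is that the non-injective maps $X\to Y$ are closed under addition [R1, R2]. His proof of Theorem B passes through a more general study of filtered modules. It uses the strong Gabriel property, a theory of piling submodules, the process of simplification, and a double induction [R, §§4–6].

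Krause [K, §4.3] deduces from the main property the weaker statement that $Y$ is a quotient of the whole sum $\bigoplus_i M_i$. Theorem A without the injectivity of $hf_i$ also appears in work of Chen; see [C2, Proposition 2.1] and the reference given there. Chen proved Theorem B for tame hereditary algebras [C1, Corollary 4.5].

### What is new

We replace all the tools just listed by the lemma of §2. Its proof is a single induction containing one numerical estimate. Theorem A follows by choosing one nonzero term in a sum. No earlier theorem on the Gabriel–Roiter measure is used.

The same lemma gives the following strengthening of Theorem B, which to my knowledge is new.

**Theorem B⁺.** *Let $M[m]$, with $m\ge2$, belong to an arbitrary homogeneous tube.*

- **(i)** *The GR submodules of $M[m]$ are exactly its submodules isomorphic to $M[m-1]$.*
- **(ii)** *There is exactly one such submodule if and only if $M[1]$ is a brick.*

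Applying (i) repeatedly, we see that every GR filtration of $M[m]$ ends with terms isomorphic to $M[1],\dots,M[m]$. This gives Theorem B(a). Parts (i) and (ii) together give Theorem B(b).

### Background used

We use the following textbook facts; see [ARS], in particular Chapter V.

- Every module is a finite direct sum of indecomposables. The endomorphism ring of an indecomposable module is local, with nilpotent radical.
- A map $f$ is *irreducible* if it is neither a split monomorphism nor a split epimorphism, and in every factorization $f=hg$ either $g$ is a split monomorphism or $h$ is a split epimorphism. An irreducible map is injective or surjective.
- Every indecomposable $X$ has a *source map*, that is, a minimal left almost split map $(f_i)\colon X\to\bigoplus_i M_i$, where we take the $M_i$ indecomposable. Every map from $X$ that is not a split monomorphism factors through it. The $f_i$ are irreducible, and every irreducible map from $X$ to an indecomposable module is a component of some source map.
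- An almost split sequence $0\to A\to E\to C\to0$ does not split. Its first map is a source map, and every map to $C$ that is not a split epimorphism lifts to $E$.

## 2. The lemma

**Lemma.** *Let $S=X_1\subset\dots\subset X_t=Y$ be a GR filtration.*

- **(a$_j$)** *For $1\le j\le t$, every map $X_j\to Y$ that is nonzero on $S$ is injective.*
- **(b$_j$)** *For $1\le j<t$, let $X_j\xrightarrow{f}W\xrightarrow{h}Y$ be maps such that $hf(S)\ne0$ and $f$ is not a split monomorphism. Then $|h(W)|\ge|X_{j+1}|$.*

*Proof.* Statement (a$_1$) holds because $S$ is simple. Let $j<t$.

(a$_j$) ⇒ (b$_j$). Decompose $h(W)$ into indecomposables. Choose a summand $Z$, with projection $p$, such that $g=phf\colon X_j\to Z$ is nonzero on $S$. Since $Z\subseteq Y$, the map $g$ is injective by (a$_j$). It is not surjective, as otherwise $g^{-1}ph$ would be a left inverse of $f$. By (1),

$$
2^{-|Z|}\le\mu(Z)-\mu(X_j)\le\mu(Y)-\mu(X_j)=\sum_{i=j+1}^t2^{-|X_i|}<2^{\,1-|X_{j+1}|}.
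$$

Hence $|h(W)|\ge|Z|\ge|X_{j+1}|$.

(b$_j$) ⇒ (a$_{j+1}$). Let $h\colon X_{j+1}\to Y$ be nonzero on $S$. Take for $f$ the inclusion $X_j\subset X_{j+1}$, which does not split because $X_{j+1}$ is indecomposable. Then $|h(X_{j+1})|\ge|X_{j+1}|$, so $h$ is injective. ∎

## 3. Proof of Theorem A

Choose a GR filtration $S=X_1\subset\dots\subset X_{t-1}=X\subset X_t=Y$. The inclusion $X\to Y$ does not split, so it equals $\sum_i h_if_i$ for some maps $h_i\colon M_i\to Y$. Choose $i$ with $h_if_i(S)\ne0$. By (a$_{t-1}$), the map $h_if_i$ is injective. Since $f_i$ is not a split monomorphism, (b$_{t-1}$) shows that $h_i$ is surjective. ∎

## 4. Proof of Theorem B⁺

Put $M=M[1]$, $Y=M[m]$, $N=M[m-1]$ and $L=M[m-2]$, where $M[0]=0$. We use the standard almost split sequence of the tube,

$$
0\longrightarrow N\xrightarrow{\binom{\iota}{\alpha}}Y\oplus L\xrightarrow{(\pi\ \ \beta)}N\longrightarrow0,\tag{2}
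$$

in which $\pi$ is surjective and $\iota$ is injective with cokernel isomorphic to $M$.

For completeness, here are the reasons for this description. The shape of the tube determines the summands of the middle term, and $|M[i]|=i|M|$ forces each to occur once. The irreducible maps $\iota$ and $\pi$ are respectively injective and surjective, by length. By exactness, $\pi$ induces an isomorphism $\operatorname{Coker}\iota\cong\operatorname{Coker}\beta$. For $m=2$ the latter module is $M$. For $m>2$ the irreducible map $\beta$ plays the role of $\iota$ in a sequence (2) for $m-1$, and induction applies.

### Proof of (i)

Let $S=X_1\subset\dots\subset X_t=Y$ be any GR filtration. Let $X_j$ be its last term of length at most $|N|$. Then $j<t$.

**Step 1: $X_j\cong N$.** The submodule $V=\pi(X_j)$ of $N$ is proper. Otherwise $\pi$ would restrict to an isomorphism $X_j\to N$, and (2) would split. Therefore the inclusion $V\to N$ lifts to $Y\oplus L$, and the preimage of $V$ in $Y\oplus L$ is isomorphic to $N\oplus V$.

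This preimage contains $X_j\oplus 0$, so $X_j$ embeds in $N\oplus N$. One of the two components $f\colon X_j\to N$ is nonzero on $S$. Now $\iota f(S)\neq0$ and $|\iota(N)|<|X_{j+1}|$, so (b$_j$) forces $f$ to be a split monomorphism. As $N$ is indecomposable, $f$ is an isomorphism.

**Step 2: $X_{j+1}=Y$.** The endomorphism $\iota\pi$ of $Y$ is not injective, so it vanishes on $S$ by (a$_t$). Hence $\pi(S)=0$, and exactness of (2) gives $S\subseteq\iota(N)$.

Apply Theorem A to $X_j\subset X_{j+1}$ and the source map $\binom{\iota}{\alpha}f$. The module $L$ is too short to map onto $X_{j+1}$, so we obtain an epimorphism $h\colon Y\to X_{j+1}$ with $h\iota$ injective. Since $S\subseteq\iota(N)$, we have $h(S)\ne0$. Regarded as a map $Y\to Y$, the map $h$ is therefore injective by (a$_t$). Thus $X_{j+1}=Y$.

We have shown that $X_{t-1}\cong N$ for every GR filtration of $Y$. So every GR submodule of $Y$ is isomorphic to $N$. Conversely, a submodule isomorphic to $N$ is indecomposable and has the same measure as $X_{t-1}$, so it is a GR submodule. ∎

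### Proof of (ii)

Let $q\colon Y\to M$ be an epimorphism with kernel $\iota(N)$.

Suppose that $M$ is a brick. Then every nonzero map $N\to M$ is surjective. Indeed, take a filtration of $N$ with factors $M$. On the first term where the map is nonzero, it induces a nonzero endomorphism of $M$, which is invertible.

Let $u\colon N\to Y$ be an embedding. If $qu\ne0$, then $qu$ is surjective, and so

$$
Y=\iota(N)+u(N)=\iota\pi(Y)+u\pi(Y).
$$

The non-injective maps $\iota\pi$ and $u\pi$ lie in the radical $J$ of $\operatorname{End}(Y)$. Thus $Y=JY$, which is impossible because $J$ is nilpotent. Hence $qu=0$, and $u(N)=\iota(N)$ by length.

Suppose now that $M$ is not a brick. Let $V\subsetneq M$ be the image of a nonzero non-invertible endomorphism of $M$. The irreducible map $\iota$ factors through the proper submodule $q^{-1}(V)$ of $Y$. Hence $q^{-1}(V)=\iota(N)\oplus C$ with $C\cong V$. Since $N$ maps onto $M$ and $M$ maps onto $V$, there is a nonzero map $g\colon N\to C$. Then $\iota+g$ is an embedding of $N$ in $Y$ whose image differs from $\iota(N)$. ∎

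## 5. Remarks

**1. Boundary modules need not be bricks.** Let $k$ be a field and $\Lambda=k[x,y]/(x,y)^2$. The band module $M=\Lambda/(x-y)$ is the boundary module of a homogeneous tube [BR], and $\operatorname{End}(M)\cong k[x]/(x^2)$. Theorem B⁺ determines the GR submodules of all $M[m]$ with $m\ge2$, whereas Theorem B(b) does not apply.

**2. The two inputs to Ringel's proof of Theorem A are by-products.** By (a$_{t-1}$), the non-injective maps $X_{t-1}\to Y$ are exactly those vanishing on $S$. They are therefore closed under addition.

Moreover, the proof of the lemma works unchanged for maps into any module $V$ with $\mu(V)\le\mu(Y)$. Suppose that the indecomposable module $Y$ embeds in $\bigoplus_i V_i$, where each $V_i$ is indecomposable and $\mu(V_i)\le\mu(Y)$. Some component $Y\to V_i$ is nonzero on $S$. It is then injective, and bijective by (1), so the embedding splits. This is Gabriel's main property.

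**3. Sources of ideas.** Factoring the inclusion through a source map is also the starting point in [R] and [K]. Passing to indecomposable summands of images occurs in the standard proof of the main property. Following a simple submodule through source maps is familiar from the Auslander–Yamagata proof of the first Brauer–Thrall conjecture; see [K, §4.4]. Step 1 adapts the splitting argument of [R, 5.2(a)], applying it to the almost split sequence (2) instead of the inclusion $M[m-1]\subset M[m]$.
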